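# A short proof of the Bresch–Hillairet multifluid limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch and Hillairet proved that solutions of the one-dimensional compressible Navier–Stokes equations, with density-dependent viscosity and oscillating initial density, converge to a solution of a one-velocity Baer–Nunziato system. We give a short proof under weaker hypotheses. It uses the Arzelà–Ascoli theorem, one scalar ODE and a change of variables. It needs no effective-flux lemma, kinetic equation, uniqueness theorem for measures or DiPerna–Lions theory. The volume fractions and phase densities are given by formulas.

## 1. The theorem

Let $\mathbb T=\mathbb R/L\mathbb Z$ and $Q=[0,T]\times\mathbb R$. Functions on $\mathbb T$ are identified with $L$-periodic functions, and equations hold in distributions on the interior of $Q$. Consider

$$
\partial_t\rho+\partial_x(\rho u)=0,\qquad
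\partial_t(\rho u)+\partial_x(\rho u^2)=\partial_x z,\qquad
z=\mu(\rho)\partial_xu-p(\rho),
\tag{1}
$$

where

$$
p,\mu\in C^1([0,\infty)),\qquad \inf p>-\infty,\qquad \mu\ge\mu_0>0 .
\tag{2}
$$

Let $(\rho_n,u_n)$ be solutions of (1), with stresses $z_n$ and initial values $(\rho_n^0,u_n^0)$. We make two assumptions.

**(H1)** We have $\rho_n\in C([0,T];L^1(\mathbb T))$ and $u_n\in C([0,T];L^2(\mathbb T))$. With constants independent of $n$ and $t$,
$$0<a\le\rho_n\le b,\qquad \|u_n(t)\|_{H^1(\mathbb T)}\le K .$$

**(H2)** We have $u_n^0\rightharpoonup u^0$ in $H^1(\mathbb T)$. There are measurable functions $\alpha_i^0\ge0$ and $\rho_i^0\in[a,b]$ on $\mathbb T$, for $1\le i\le k$, such that
$$\beta(\rho_n^0)\overset{*}{\rightharpoonup}\sum_i\alpha_i^0\,\beta(\rho_i^0)\quad\text{in }L^\infty(\mathbb T)\qquad\text{for all }\beta\in C((0,\infty)).$$

**Theorem A.** *Assume (2), (H1) and (H2). There are a subsequence and functions $\alpha_i,\rho_i,u$ on $[0,T]\times\mathbb T$ with the following properties.*

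**(i) Regularity and data.** *The functions $\alpha_i,\rho_i,1/\rho_i$ are bounded, $\alpha_i\ge0$ and $\sum_i\alpha_i=1$. Moreover $\alpha_i,\rho_i\in C([0,T];L^1(\mathbb T))$, and $t\mapsto u(t)$ is bounded and weakly continuous in $H^1(\mathbb T)$. The initial values are $\alpha_i^0,\rho_i^0,u^0$.*

**(ii) Convergence.** *We have $u_n\to u$ uniformly. For all $\beta\in C((0,\infty))$ and $\phi\in C(\mathbb T)$,*
$$
\int_{\mathbb T}\phi\,\beta(\rho_n(t))\,dx\longrightarrow\sum_i\int_{\mathbb T}\phi\,\alpha_i(t)\,\beta(\rho_i(t))\,dx\qquad\text{uniformly in }t\in[0,T].
\tag{3}
$$

**(iii) Equations.** *With $u\,\partial_x\rho_i$ meaning $\partial_x(u\rho_i)-\rho_i\partial_xu$,*
$$
\begin{aligned}
\partial_t\alpha_i+\partial_x(\alpha_iu)&=\frac{\alpha_i}{\mu(\rho_i)}f_i,\\
\partial_t\rho_i+u\,\partial_x\rho_i&=-\frac{\rho_i}{\mu(\rho_i)}f_i,\\
\partial_t(\rho u)+\partial_x(\rho u^2)&=\partial_x(m\,\partial_xu-\pi),
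\end{aligned}
\tag{4}
$$
*where*
$$
\rho=\sum_j\alpha_j\rho_j,\qquad \frac1m=\sum_j\frac{\alpha_j}{\mu(\rho_j)},\qquad \pi=m\sum_j\frac{\alpha_j\,p(\rho_j)}{\mu(\rho_j)},\qquad f_i=m\,\partial_xu-\pi+p(\rho_i).
$$
*Also $z_n\rightharpoonup m\,\partial_xu-\pi$ in $L^2((0,T)\times\mathbb T)$.*

**(iv) Density bounds.** *We have $a\le\rho_i\le b$ a.e. on $\{\alpha_i>0\}$. The same bounds hold a.e. on $Q$ in each of the following cases.*

- *(a) For a.e. $y$ there is $j$ with $\alpha_j^0(y)>0$ and $\rho_i^0(y)=\rho_j^0(y)$. This can always be arranged, without affecting (H2), by changing $\rho_i^0$ on $\{\alpha_i^0=0\}$.*
- *(b) We have $2a\le\rho_i^0\le b/2$ and, for all $n$,*
$$
\int_0^T\|z_n(t)\|_{L^\infty}\,dt+T\max_{[a,b]}|p|<\mu_0\ln2 .
\tag{5}
$$

Theorem A contains the main theorem of Bresch and Hillairet [BH, Theorem 2]; we use the numbering of the arXiv version. They assume $p'\ge0$ and $\mu(s)\ge\mu_0(1+\sqrt s)$, and they take $\rho_n^0,\rho_i^0\in[1/C_0,C_0]$. Their solutions satisfy (H1) by definition, with $a=1/(2C_0)$ and $b=2C_0$. They also satisfy an energy inequality and a uniform bound on $z_n$ in $L^2(0,T;H^1)$.

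In [BH] the bounds $1/(2C_0)\le\rho_i\le 2C_0$ are asserted even where phase $i$ is absent (the lower bound is misprinted as $C_0/2$). Case (b) gives this on their existence interval, which is chosen so that (5) holds [BH, proofs of Lemmas 4 and 5]. On an arbitrary interval, case (a) gives it after a normalization of the absent phases. Section 5.2 shows that on long intervals it can fail without a normalization.

## 2. Previous work and what is new

In one dimension, the propagation of density oscillations was studied by Serre [S] and E [E]. Amosov and Zlotnik [AZ] justified the two-scale Bakhvalov–Eglit equations for rapidly oscillating data in Lagrangian mass coordinates; see [Z] for recent error estimates. For constant viscosity in several dimensions, the link between Young measures and multifluid systems is due to Hillairet [H07], Bresch–Huang [BHu] and Bresch–Hillairet [BH15].

For density-dependent viscosity and the Eulerian data (H2), the theorem is due to [BH]. Starting from the uniform bounds, their proof has four main components:

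1. A compensated-compactness lemma for $\beta(\rho_n)z_n$, based on the renormalized continuity equation (Lemma 9).
2. Compactness of the Young measures, and a kinetic equation for their limit (Proposition 11).
3. Uniqueness of measure solutions of that equation, whose vector field is not Lipschitz, by duality and mollification (Lemma 12).
4. Construction of a solution with $k$ atoms, by DiPerna–Lions arguments adapted from [BH15] (Lemma 13).

The later derivations of related models in [H19, BBL, BBGL, RW, G] also pass to a limiting Young measure and then characterize it. Burtea and Zatorska [BZ] recently replaced the uniqueness step by an effective-flux argument within each phase. Their result is three-dimensional, but it assumes constant viscosity, power-law pressures and two exactly segregated phases. It therefore does not contain the theorem above.

**What is new** is a proof that uses none of the four components. We show that
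$$\rho_n(t,X_n(t,y))=R_n(t,y,\rho_n^0(y)),$$
where the flows $X_n$ and the continuous functions $R_n$ converge *uniformly*. All the oscillation is thus in the argument $\rho_n^0(y)$, and (H2) computes every weak limit directly. The effective viscosity and pressure then follow by summing the equations for the $\alpha_i$.

The argument covers all of $[0,T]$ at once. Parts (i)–(iii) need no bound on $\partial_xz_n$ or on $\|\partial_xu_n\|_{L^\infty}$, no monotonicity of $p$ and no growth of $\mu$.

The ingredients are classical. The function $M$ below goes back to Kanel' [K], and the use of a primitive of the momentum to Kazhikhov and Shelukhin [KS]. Treating the density as the solution of an ODE at each particle belongs to the Lagrangian approach [S, AZ], and is also familiar in viscoelasticity [P]. Our contribution is to combine these ideas into a direct proof of the Eulerian theorem, for data known only through their Young measure.

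## 3. Two elementary lemmas

Call $X:Q\to\mathbb R$ a *flow* if it is Lipschitz and
$$X(0,y)=y,\qquad X(t,y+L)=X(t,y)+L,\qquad J:=\partial_yX\ge c>0.$$
Then $\Phi(t,y)=(t,X(t,y))$ is a bi-Lipschitz map of $Q$ onto itself. Write $\tilde f=f\circ\Phi$. The *velocity* of the flow is the bounded function $u$ defined by $\tilde u=\partial_tX$.

Bi-Lipschitz changes of variables preserve null sets and $W^{1,1}_{\rm loc}$, and the usual chain rule and substitution formula hold for them [Zi, §2.2]. In particular,
$$
\partial_t\tilde f=(\partial_tf+u\,\partial_xf)\circ\Phi\qquad\text{for }f\in W^{1,1}_{\rm loc}.
\tag{6}
$$

**Lemma 1.** *Let $X$ be a flow with velocity $u$.*

*(a) For $f,g\in L^1_{\rm loc}$, the equation $\partial_tf+\partial_x(fu)=g$ is equivalent to $\partial_t(J\tilde f)=J\tilde g$.*

*(b) If $\partial_xu\in L^2((0,T)\times\mathbb T)$, then $J(t)=1+\int_0^tJ\,\widetilde{\partial_xu}\,ds$ for every $t$.*

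*(c) If $\tilde f\in C([0,T];L^1(\mathbb T))$, then $f\in C([0,T];L^1(\mathbb T))$.*

*Proof.* (a) By mollification, both equations may be tested with compactly supported Lipschitz functions. The map $\varphi\mapsto\tilde\varphi$ is a bijection of this class, and (6) gives
$$\iint\big[f(\partial_t\varphi+u\,\partial_x\varphi)+g\varphi\big]\,dx\,dt=\iint\big[J\tilde f\,\partial_t\tilde\varphi+J\tilde g\,\tilde\varphi\big]\,dy\,dt .$$

(b) Take $f=1$ in (a) and integrate in time. The identity holds at every $t$ because $J(t)=\partial_yX(t,\cdot)$ is continuous in $t$ as a distribution, with $J(0)=1$.

(c) Composition with $\Phi^{-1}$ is bounded for the norm $\sup_t\|\cdot\|_{L^1}$, and it preserves the dense subspace $C([0,T]\times\mathbb T)$. ∎

We always use the representative of $J$ given by (b). It is absolutely continuous in $t$ for a.e. $y$.

Put
$$M(\xi)=\int_1^\xi\frac{\mu(s)}s\,ds .$$
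Since $\mu\ge\mu_0$, this is a $C^1$ diffeomorphism from $(0,\infty)$ onto $\mathbb R$.

**Lemma 2.** *For every $\eta\in C([0,T])$ there is a unique positive $r=S(\eta)\in C([0,T])$ such that*
$$M(r(t))+\int_0^tp(r(s))\,ds=\eta(t).$$
*The map $S$ is Lipschitz on bounded subsets of $C([0,T])$.*

*Proof.* Let $P=p\circ M^{-1}\in C^1(\mathbb R)$. In terms of $v=M(r)-\eta$, the equation reads
$$v'=-P(v+\eta),\qquad v(0)=0 .$$
This has a unique local solution. By (2), $P$ is bounded below on $\mathbb R$ and bounded on $(-\infty,0]$. Hence $\operatorname{sgn}(w)P(w)\ge-C$ for some $C\ge0$.

Where $|v|>\|\eta\|_\infty$, the numbers $v$ and $v+\eta$ have the same sign, so $|v|'\le C$. Thus $|v|\le\|\eta\|_\infty+CT$, and the solution exists on $[0,T]$. Since $P$ and $M^{-1}$ are locally Lipschitz, Gronwall's lemma gives the last claim. ∎

## 4. Proof of Theorem A

Constants $C$ do not depend on $n$. By (H1), $u_n$ is bounded in $L^\infty(Q)$ and $z_n$ is bounded in $L^\infty(0,T;L^2(\mathbb T))$.

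### Step 1. Two potentials converge uniformly

The conservation laws in (1) say that two differential forms on the strip are closed. So there are functions $Y_n,\Psi_n$ on $Q$, not necessarily periodic, with
$$
dY_n=\rho_n\,dx-\rho_nu_n\,dt,\qquad d\Psi_n=\rho_nu_n\,dx+(z_n-\rho_nu_n^2)\,dt .
\tag{7}
$$

The $Y_n$ are uniformly Lipschitz, and $|\partial_x\Psi_n|\le C$. For $0<\delta\le L$, the average of $\Psi_n(t,\cdot)$ over $[x,x+\delta]$ is within $C\delta$ of $\Psi_n(t,x)$. By Cauchy–Schwarz, its time derivative is at most $C\delta^{-1/2}$ in absolute value. Hence
$$|\Psi_n(t,x)-\Psi_n(s,x')|\le C\big(|x-x'|+\delta+\delta^{-1/2}|t-s|\big),$$
so the $\Psi_n$ are equicontinuous. By continuity in time, $\partial_xY_n(t)=\rho_n(t)$ and $\partial_x\Psi_n(t)=\rho_n(t)u_n(t)$ for every $t$.

Normalize $Y_n(0,0)=\Psi_n(0,0)=0$. By Arzelà–Ascoli, along a subsequence,
$$Y_n\to Y,\qquad\Psi_n\to\Psi\qquad\text{locally uniformly on }Q .$$
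This is the subsequence in the theorem. Define $\rho(t)=\partial_xY(t)\in[a,b]$ and $u(t)=\partial_x\Psi(t)/\rho(t)$.

Let $t_n\to t$. Then $\rho_n(t_n)\overset*\rightharpoonup\rho(t)$ and $\rho_n(t_n)u_n(t_n)\overset*\rightharpoonup\rho(t)u(t)$. The sequence $u_n(t_n)$ is bounded in $H^1(\mathbb T)$, hence precompact in $C(\mathbb T)$, and these two limits force every limit point to equal $u(t)$.

So $u_n(t_n)\to u(t)$ in $C(\mathbb T)$ whenever $t_n\to t$. Equivalently, $u$ is continuous and $u_n\to u$ uniformly on $Q$. It follows that $u(0)=u^0$, that $\|u(t)\|_{H^1}\le K$, and that $u$ is weakly continuous in $H^1$.

Finally,
$$z_n=\partial_t\Psi_n+\rho_nu_n^2\ \rightharpoonup\ z:=\partial_t\Psi+\rho u^2\qquad\text{in }L^2((0,T)\times\mathbb T).$$
Thus (7) also holds without the index $n$. In particular,
$$
\partial_t(\rho u)+\partial_x(\rho u^2)=\partial_xz .
\tag{8}
$$

### Step 2. The flows and the integrated stresses converge uniformly

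Define $X_n$ and $X$ by
$$Y_n(t,X_n(t,y))=Y_n(0,y),\qquad Y(t,X(t,y))=Y(0,y).$$
These are flows. Indeed, $Y_n$ is Lipschitz, $a\le\partial_xY_n\le b$, and $Y_n(t,x+L)-Y_n(t,x)$ is constant because its gradient vanishes. The same holds for $Y$. We write $\Phi_n,J_n$ for the objects attached to $X_n$, and reserve $\Phi$, $J$ and the tilde for $X$.

Differentiate the definitions and use (7). The $t$-derivatives show that the velocities of $X_n$ and $X$ are $u_n$ and $u$. The $y$-derivative gives, for every $t$,
$$
J_n(t,y)\,\rho_n(t,X_n(t,y))=\rho_n^0(y)\qquad\text{for a.e. }y .
\tag{9}
$$
Moreover,
$$a\,|X_n-X|\le|Y_n(t,X_n)-Y_n(t,X)|=|Y_n(0,y)-Y_n(t,X)|\to0$$
locally uniformly. By periodicity, $X_n\to X$ uniformly.

Now set
$$Z_n(t,y)=\Psi_n(t,X_n(t,y))-\Psi_n(0,y),\qquad Z(t,y)=\Psi(t,X(t,y))-\Psi(0,y).$$
These functions are continuous and vanish at $t=0$. By (6) and (7),
$$
\partial_tZ_n=z_n\circ\Phi_n,\qquad\partial_tZ=\tilde z .
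\tag{10}
$$
In particular they are periodic in $y$. By the convergence of $\Psi_n$ and $X_n$, we have $Z_n\to Z$ uniformly.

### Step 3. A formula for the density

By Lemma 1(b), for a.e. $y$ the function $r_n=\rho_n^0/J_n$ is absolutely continuous in $t$, starts at $\rho_n^0(y)$, and satisfies $\partial_tr_n=-r_n\,(\partial_xu_n)\circ\Phi_n$. By (9), $r_n=\rho_n\circ\Phi_n$. Multiplying by $\mu(r_n)/r_n$ and using (10), we get
$$\partial_tM(r_n)=-\big(\mu(\rho_n)\partial_xu_n\big)\circ\Phi_n=-p(r_n)-\partial_tZ_n .$$

For $\xi\in[a,b]$ define
$$R_n(\cdot,y,\xi)=S\big(M(\xi)-Z_n(\cdot,y)\big),\qquad R(\cdot,y,\xi)=S\big(M(\xi)-Z(\cdot,y)\big).$$
Uniqueness in Lemma 2 gives, for every $t$,
$$
\rho_n(t,X_n(t,y))=R_n(t,y,\rho_n^0(y))\qquad\text{for a.e. }y .
\tag{11}
$$
By Lemma 2 and Step 2, $R_n$ and $R$ are positive and continuous on the compact set $D=[0,T]\times\mathbb T\times[a,b]$, and $R_n\to R$ uniformly on $D$.

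### Step 4. The weak limits

Define $\rho_i$ and $\alpha_i$ by
$$
\boxed{\ \tilde\rho_i(t,y)=R(t,y,\rho_i^0(y)),\qquad J\,\tilde\alpha_i\,\tilde\rho_i=\alpha_i^0\rho_i^0 .\ }
\tag{12}
$$
The second formula says that each phase keeps its mass. The functions $\alpha_i,\rho_i,1/\rho_i$ are bounded, and $\alpha_i\ge0$. Since $J(0)=1$ and $R(0,y,\xi)=\xi$, the initial values are $\alpha_i^0$ and $\rho_i^0$.

Fix $\phi$ and $\beta$ as in (ii). Substitute $x=X_n(t,y)$ and use (9) and (11):
$$
\int_{\mathbb T}\phi\,\beta(\rho_n(t))\,dx=\int_{\mathbb T}F_n(t,y,\rho_n^0(y))\,dy,\qquad F_n(t,y,\xi)=\phi(X_n)\,\beta(R_n)\,\frac{\xi}{R_n}.
$$
On $D$, the functions $F_n$ converge uniformly to the continuous function $F=\phi(X)\beta(R)\,\xi/R$. In turn, $F$ is a uniform limit of finite sums of products $\theta(t)\psi(y)\gamma(\xi)$ of continuous functions, and (H2) applies to each product. So the integrals converge, uniformly in $t$, to
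$$
\sum_i\int_{\mathbb T}\alpha_i^0\,F(t,y,\rho_i^0)\,dy=\sum_i\int_{\mathbb T}\phi(X)\,\tilde\alpha_i\,\beta(\tilde\rho_i)\,J\,dy=\sum_i\int_{\mathbb T}\phi\,\alpha_i\,\beta(\rho_i)\,dx .
$$
This proves (3), and hence (ii). The choices $\beta=1$ and $\beta(\xi)=\xi$ give
$$\sum_i\alpha_i=1,\qquad\sum_i\alpha_i\rho_i=\rho .$$

By (12) and Lemma 1(b), $\tilde\rho_i$ and $\tilde\alpha_i$ are bounded and continuous in $t$ for a.e. $y$. They therefore belong to $C([0,T];L^1(\mathbb T))$. Lemma 1(c) completes the proof of (i).

### Step 5. The equations

Put $g_i=(z+p(\rho_i))/\mu(\rho_i)$, which lies in $L^2((0,T)\times\mathbb T)$. By definition,
$$M(\tilde\rho_i)+\int_0^tp(\tilde\rho_i)\,ds=M(\rho_i^0)-Z .$$
Differentiating with (10) gives $\partial_t\tilde\rho_i=-\tilde\rho_i\,\tilde g_i$. Hence, by (12) and Lemma 1(b),
$$\partial_t(J\tilde\alpha_i)=J\tilde\alpha_i\,\tilde g_i,\qquad\partial_t(J\tilde\rho_i)=J\tilde\rho_i\,\big(\widetilde{\partial_xu}-\tilde g_i\big).$$
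By Lemma 1(a), these identities mean
$$
\partial_t\alpha_i+\partial_x(\alpha_iu)=\alpha_ig_i,\qquad\partial_t\rho_i+u\,\partial_x\rho_i=-\rho_ig_i .
\tag{13}
$$

Sum the first equation over $i$. Since $\sum_i\alpha_i=1$, we obtain
$$\partial_xu=\sum_i\alpha_i\,\frac{z+p(\rho_i)}{\mu(\rho_i)}=\frac{z+\pi}{m}.$$
Thus $z=m\,\partial_xu-\pi$ and $g_i=f_i/\mu(\rho_i)$. Equations (13) and (8) are now exactly (4). This proves (iii).

### Step 6. The density bounds

Taking $\beta=\operatorname{dist}(\cdot,[a,b])$ in (3) shows that $\rho_i\in[a,b]$ a.e. on $\{\alpha_i>0\}$.

In case (a), formula (12) gives $\tilde\rho_i(\cdot,y)=\tilde\rho_j(\cdot,y)$ and $\tilde\alpha_j(\cdot,y)>0$, so the bounds hold a.e.

In case (b), let $\xi\in[2a,b/2]$. For a.e. $y$, as long as $R_n(t,y,\xi)\in[a,b]$,
$$\mu_0\,|\partial_t\ln R_n|\le\|z_n(t)\|_{L^\infty}+\max_{[a,b]}|p| .$$
By (5), $R_n(\cdot,y,\xi)$ never reaches $a$ or $b$. By continuity and uniform convergence, $R(t,y,\xi)\in[a,b]$ for all $t$ and $y$. Now (12) gives (iv). ∎

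## 5. Complements

Nothing in this section is used in the proof of Theorem A.

### 5.1. Existence of the solutions

Theorem A, like [BH, Theorem 2], takes the solutions as given. Their existence is a separate result, [BH, Theorem 1]. For completeness we show that Lemmas 1 and 2 also give a quick proof of it, with no strong-solution theory. Lagrangian difference schemes for this purpose go back at least to Hoff [Ho], and the stress estimate is a discrete version of [BH, Lemma 6].

**Theorem B.** *Assume (2). Let $0<2a\le\rho^0\le b/2$ and $\|u^0\|_{H^1}\le N$. There are $T,K>0$, depending only on $a,b,N,L,p,\mu$, and a solution of (1) with these data that satisfies (H1), (5) and*
$$\|z\|_{L^2(0,T;H^1)}\le K,\qquad\tfrac12\inf\rho^0\le\rho\le2\sup\rho^0 .$$
*If $e'(\xi)=p(\xi)/\xi^2$, the quantity*
$$\int_{\mathbb T}\rho\big(\tfrac12u^2+e(\rho)\big)(t)\,dx+\int_0^t\!\!\int_{\mathbb T}\mu(\rho)|\partial_xu|^2\,dx\,ds$$
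*is constant in time.*

(The factor $\rho$ in the kinetic energy is omitted in the statement of [BH, Theorem 1], but appears in its proof.)

*Proof.* Let $h=L/\ell$ with $\ell\in\mathbb N$, and put $D^\pm f=\pm(f(\cdot\pm h)-f)/h$. We work with periodic functions that are constant on the cells $[jh,(j+1)h)$. Let $\rho_h^0$ consist of the cell averages of $\rho^0$. Solve the finite system of ODEs
$$
\partial_tJ=D^+U,\qquad\rho_h^0\,\partial_tU=D^-\sigma,\qquad r=\frac{\rho_h^0}J,\qquad\sigma=\mu(r)\frac{D^+U}J-p(r),
\tag{14}
$$
with $J(0)=1$ and $U(0)=u^0(jh)$ on the $j$th cell. Then $\|D^+U(0)\|_2\le N$.

*Bounds.* As long as $\frac12\le J\le2$, we have $r\in[a,b]$. Write
$$D^+U=A\sigma+B,\qquad A=J/\mu(r),\qquad B=A\,p(r).$$
Then $1/C\le A\le C$ and $|\partial_tA|+|\partial_tB|\le C|\partial_tJ|\le C(1+|\sigma|)$. Differentiate in $t$, multiply by $\sigma$ and sum by parts:
$$\frac12\frac d{dt}\int A\sigma^2+\int\frac{|D^-\sigma|^2}{\rho_h^0}=-\int\Big(\tfrac12\sigma^2\,\partial_tA+\sigma\,\partial_tB\Big).$$

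With $E=1+\int A\sigma^2$, the right side is at most $C(1+\|\sigma\|_\infty)E$. Since $\|\sigma\|_\infty\le C(\|\sigma\|_2+\|D^-\sigma\|_2)$, Young's inequality gives
$$E'+b^{-1}\|D^-\sigma\|_2^2\le CE^2,\qquad E(0)\le C.$$
So, up to a time independent of $h$,
$$E(t)+\int_0^t\big(\|D^-\sigma\|_2^2+\|\sigma\|_\infty^2\big)\,ds\le C_1 .$$

Choose $T$ below that time, with $\sqrt{C_1T}+T\max_{[a,b]}|p|<\mu_0\ln2$. Since $\partial_t\ln J=(\sigma+p(r))/\mu(r)$, the function $J$ cannot reach $\frac12$ or $2$. Hence the solution of (14) exists, with these bounds, on $[0,T]$.

*Limit.* Restore the index $h$, and let $Z_h=\int_0^t\sigma_h\,ds$. The bounds give
$$|Z_h(t,y)-Z_h(s,y')|\le C\big(|t-s|+|y-y'|+h\big)^{1/2}.$$
By Arzelà–Ascoli, applied to the piecewise linear interpolants in $y$, a subsequence of $Z_h$ converges uniformly as $h\to0$. By (14),
$$r_h(\cdot,y)=S\big(M(\rho_h^0(y))-Z_h(\cdot,y)\big).$$
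Since $\rho_h^0\to\rho^0$ a.e., Lemma 2 shows that $r_h$ and $J_h$ converge boundedly, uniformly in $t$ for a.e. $y$. Call the limits $r$ and $J$.

Take weak $L^2$ limits $U$ and $\sigma$ along a further subsequence. Then
$$U\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2),\qquad\sigma\in L^2(0,T;H^1),\qquad U(0)=u^0 .$$
System (14) is affine in $(U_h,\sigma_h)$, and its coefficients converge boundedly a.e. It therefore holds in the limit, with $\partial_y$ and $\rho^0$ in place of $D^\pm$ and $\rho_h^0$.

Now $X=y+\int_0^tU\,ds$ is a flow with $\partial_yX=J\in[\frac12,2]$. Define $\rho$ and $u$ by $\tilde\rho=r$ and $\tilde u=U$. Then $\tilde z=\sigma$, and
$$\partial_t(J\tilde\rho)=0,\qquad\partial_t(J\tilde\rho\,\tilde u)=\partial_y\sigma=J\,\widetilde{\partial_xz}.$$
Lemma 1 gives (1) and, since $u$ is bounded, the required continuity in time. The bounds follow by lower semicontinuity. Finally,
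$$\frac d{dt}\int\rho^0\big(\tfrac12U^2+e(r)\big)\,dy=-\int(\sigma+p(r))\,\partial_yU\,dy=-\int\mu(\rho)|\partial_xu|^2\,dx ,$$
which is the energy identity. ∎

### 5.2. Absent phases on long intervals

The bound on $\rho_i$ over $\{\alpha_i=0\}$ needs some condition such as (a) or (b). Take $L=2\pi$ and $p=0$. Let $\mu(s)=1/s$ on $[\frac12,5]$, extended to satisfy the hypotheses of [BH]. Set
$$X=y-\tfrac12(1-e^{-t})\sin y,\qquad\tilde\rho=1/J,\qquad\tilde u=\partial_tX .$$
Then $\tilde z=\partial_tJ$ and $\partial_t\tilde u=\partial_y\tilde z$. By Lemma 1, this is a smooth global solution of (1), with $\rho^0=1$ and $\frac23\le\rho\le2$.

Regard it as a constant sequence, with $C_0=2$, $(\alpha_1^0,\rho_1^0)=(1,1)$ and $(\alpha_2^0,\rho_2^0)=(0,2)$. The equation for $\rho_2$ forces $1/\tilde\rho_2=J-\frac12$ as long as $\tilde\rho_2\in[\frac12,5]$. Since $J(t,0)-\frac12=\frac12e^{-t}$, the density of the absent phase exceeds $2C_0=4$ near $y=0$ just after $t=\ln2$.
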